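\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PP}{\mathbf P}
\newcommand{\IP}{\{\mathbf I-\mathbf P\}}
\newcommand{\TT}{\mathbb T}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The non-isentropic fluid-particle model with rough particles]
{Global stability of the non-isentropic compressible fluid-particle model at the sharp kinetic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boudin et al.\ coupled the non-isentropic compressible Euler equations to a Vlasov--Fokker--Planck equation whose diffusion coefficient is the fluid temperature. Li, Ni and Xin recently constructed global solutions in $\R^3$, uniformly in the viscosity and heat conductivity, for perturbations of equilibrium that are small in $H^4_x\times H^4_{x,v}$.

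We prove such a theorem in every dimension $d\ge2$ under much weaker assumptions. The fluid has the critical regularity $B^{d/2+1}_{2,1}$, while the particle distribution has only $d/2+1/6$ derivatives in $x$ and none in $v$. The exponent $d/2+1/6$ is sharp: below it, arbitrarily small perturbations of the particles produce arbitrarily large velocity gradients in an inviscid fluid initially at rest. We also justify the inviscid limit at first order, globally in time, and obtain two-sided decay estimates for spatial derivatives up to the highest order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Earlier work on compressible fluid-particle models}
Sprays, aerosols and suspensions are often described by a Vlasov--Fokker--Planck (VFP) equation for the particles, coupled by friction to the Euler or Navier--Stokes (NS) equations. We recall the results on solutions near equilibrium that bear on this paper.

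\subsubsection{Models with momentum exchanges}
Friction and Brownian motion together can stabilize an inviscid fluid. This was shown by Carrillo, Duan and Moussa \cite{CDM} for incompressible flow and by Duan and Liu \cite{DL} for barotropic flow. Li, Ni and Wang \cite{LNWang} treated density-dependent friction and the inviscid limit.

The lowest regularity known to us for the barotropic Euler--VFP system is due to Li and Shou \cite{LS}. For $d\ge2$ they take both the fluid and the particles in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2+1}_{2,1}$, without velocity derivatives. They obtain global solutions uniformly in the viscosity, a first-order inviscid limit, and decay up to order $d/2+1$. When the viscosity is fixed, parabolic smoothing permits rougher data; see \cite{LS} and Dechicha and Hmidi \cite{DH}.

\subsubsection{Models with momentum and energy exchanges}
The model with a variable temperature was introduced by Boudin et al.\ \cite{Bo}. For fixed positive viscosity and heat conductivity, global solutions in $\R^3$ were found by Mu and Wang \cite{MW} in $H^4$ and by Li, Ni and Wu \cite{LNWu} in $H^2$.

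Our starting point is the work of Li, Ni and Xin \cite{LNX}. They used the relaxation of the velocity and temperature differences between the phases to derive estimates independent of the viscosity and conductivity. This solved the inviscid problem for data small in $H^4_x\times H^4_{x,v}$. They also proved a first-order inviscid limit in $H^1$ and the heat-equation decay rates for derivatives of order zero and one. For orders two to four their rate is $t^{-5/4}$, and they identify the temperature-dependent diffusion in $v$ as the obstacle to a better one. Subsequently Li, Wang and Wang \cite{LWW} proved the stability of planar rarefaction waves in $H^3_x$, for the inviscid model with density-dependent friction.

In each of these inviscid results the particles have as many spatial derivatives as the fluid. This looks natural, since the moments of the distribution force a hyperbolic system, which does not smooth them. We show that the particles may nevertheless have $5/6$ of a derivative less than the fluid, and that at the critical fluid regularity this gap cannot be widened.

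\subsection{The model}
Let $x,v\in\R^d$, $d\ge2$. As in \cite{LNX}, we set the gas constant and the specific heat equal to one:
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_t\varrho+\dv(\varrho u)=0,\\
&\partial_t(\varrho u)+\dv(\varrho u\otimes u)+\nabla(\varrho\vartheta)-\dv\TT(u)=\int(v-u)F\,{\rm d}v,\\
&\partial_t(\varrho E)+\dv\big(\varrho(E+\vartheta)u\big)-\kappa\Delta\vartheta-\dv(\TT(u)u)=\int\big(v\cdot(v-u)-d\vartheta\big)F\,{\rm d}v,\\
&\partial_tF+v\cdot\nabla F=\dv_v\big((v-u)F+\vartheta\nabla_vF\big).
\end{aligned}\right.
\end{equation}
Here $\varrho,u,\vartheta$ are the density, velocity and temperature of the fluid, $F$ is the particle distribution, $E=\vartheta+|u|^2/2$, and $\TT(u)=\mu(\nabla u+\nabla u^\top)+\lambda(\dv u)\mathbb I$. Throughout,
\begin{equation}\label{coef}
0\le\mu\le1,\qquad -2\mu/d\le\lambda\le1,\qquad0\le\kappa\le1.
\end{equation}
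The choice $\mu=\lambda=\kappa=0$ gives the Euler--VFP system.

Put $M=(2\pi)^{-d/2}e^{-|v|^2/2}$ and
\begin{gather*}
\varrho=1+\rho,\quad\vartheta=1+\theta,\quad F=M+\sqrt Mf,\quad V=(\rho,u,\theta),\quad U=(V,f),\\
(a,b,\omega)=\int\Big(1,\,v,\,\frac{|v|^2-d}{\sqrt{2d}}\Big)\sqrt Mf\,{\rm d}v .
\end{gather*}
Summing over the repeated index $k$, we can write the Cauchy problem as
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tV+A_k(V)\partial_kV-\varrho^{-1}\dv\Sigma(V)=\mathcal C(U)+\mathcal Q(U),\\
&\partial_tf+v\cdot\nabla f-\mathcal Lf=\mathcal K(V)(\sqrt M+f),\\
&U|_{t=0}=U_0=(V_0,f_0).
\end{aligned}\right.
\end{equation}
With $Z=(Z_\rho,Z_u,Z_\theta)$, $\mathsf A=\nabla_v+v/2$ and $\mathsf A^*=-\nabla_v+v/2$, the operators are
\begin{gather*}
A_k(V)\partial_kZ=u\cdot\nabla Z+\big(\varrho\dv Z_u,\ \vartheta\varrho^{-1}\nabla Z_\rho+\nabla Z_\theta,\ \vartheta\dv Z_u\big),\\
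\Sigma(V)=(0,\TT(u),\kappa\nabla\theta),\qquad \mathcal C(U)=(0,\ b-u,\ \sqrt{2d}\,\omega-d\theta),\\
\mathcal L=-\mathsf A^*\cdot\mathsf A,\qquad\mathcal K(V)=u\cdot\mathsf A^*+\theta\,\mathsf A^*\cdot\mathsf A^*,\\
\mathcal Q(U)=-\rho\varrho^{-1}\mathcal C(U)+\varrho^{-1}\big(0,\ -au,\ (1+a)|u|^2-2u\cdot b-da\theta+\TT(u):\nabla u\big).
\end{gather*}
The maps $\Sigma$, $\mathcal C$ and $\mathcal K$ are linear. About $\mathcal Q$ we use only that
\begin{equation}\label{Qform}
\mathcal Q(U)=Q_0(V)+Q_1(V)(a,b,\omega)+\varrho^{-1}(0,0,\TT(u):\nabla u),
\end{equation}
where $Q_0$ and the matrix $Q_1$ are smooth, $Q_0(V)=O(|V|^2)$ and $Q_1(0)=0$.

\subsection{Main results}
Let $g_j=\Delta_jg$, $j\in\mathbb Z$, be the homogeneous dyadic blocks in $x$. We write $\|\cdot\|$ for the norm of $L^2_x$ or $L^2_{x,v}$, and $\|\cdot\|_{L^p_t}$ for that of $L^p(0,T;L^2)$. The macroscopic projection $\PP$ and the norm $|\cdot|_\nu$ are recalled in Section 2. The viscous dissipation and the relaxation are measured by
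\[
\mathcal V(V)^2=\TT(u):\nabla u+\kappa|\nabla\theta|^2,\qquad
\mathcal D(U)^2=|b-u|^2+|\sqrt2\omega-\sqrt d\,\theta|^2+|\IP f|_\nu^2 .
\]
Fix an integer $N\ge d+5$, as large as we please, and set
\[
\ell_j=\min\{1,2^j\},\qquad w_j(t)=(1+\ell_j^2t)^N,\qquad p_j(t)=\min\big\{1,(2^{-2j/3}+t)^{5/4}\big\}.
\]
Thus $p_j=1$ for $j\le0$, while $p_j(0)=2^{-5j/6}$ for $j>0$. For a pair $W=(Z,g)$ define
\begin{align*}
\mathcal X_j[W]={}&\|w_j(Z,p_jg)\|_{L^\infty_t}+\ell_j\|w_jZ\|_{L^2_t}+\|w_j\mathcal V(Z)\|_{L^2_t}\\
&+\min\{2^j,2^{j/2}\}\|w_jp_j\PP g\|_{L^2_t}+\|w_jp_j\mathcal D(W)\|_{L^2_t}.
\end{align*}
We measure the solution and the data by the sequences
\[
X_j=\mathcal X_j[U_j],\qquad Y_j=\|V_{0,j}\|+p_j(0)\|f_{0,j}\|,
\]
in the norms
\[
[Y]_{\sigma,q}^{s,r}=\big\|(2^{j\sigma}Y_j)_{j\le0}\big\|_{\ell^q}+\big\|(2^{js}Y_j)_{j>0}\big\|_{\ell^r},\qquad
[Y]_*=[Y]_{d/2-1,\infty}^{d/2+1,1}.
\]
Explicitly,
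\[
[Y]_*=\sup_{j\le0}2^{j(\frac d2-1)}\big(\|V_{0,j}\|+\|f_{0,j}\|\big)+\sum_{j>0}\Big(2^{j(\frac d2+1)}\|V_{0,j}\|+2^{j(\frac d2+\frac16)}\|f_{0,j}\|\Big).
\]
Data and solutions are understood to be the sums of their dyadic blocks. A \emph{strong solution} is a distributional solution such that $\inf\varrho>0$ and $[X]_*<\infty$ on each bounded time interval. In the theorems, $X$ is computed with $T=\infty$.

\begin{thm}\label{T1}
Let $d\ge2$. There are $\eps_0,C_0>0$, depending only on $d$ and $N$, with the following property. For all coefficients in \eqref{coef} and all data with $[Y]_*\le\eps_0$, the problem \eqref{sys} has a unique global strong solution. It satisfies $\frac12\le\varrho,\vartheta\le\frac32$ and $[X]_*\le C_0[Y]_*$, and $F\ge0$ if $F_0\ge0$. With no further smallness assumption,
\begin{equation}\label{main}
[X]_{\sigma,q}^{s,r}\le C_0[Y]_{\sigma,q}^{s,r}\qquad\text{for }-\tfrac34\le\sigma\le\tfrac d2-1,\quad1\le s\le N-1,\quad1\le q,r\le\infty .
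\end{equation}
Estimate \eqref{main} also holds with $p_j$ replaced by $1$ in both $X$ and $Y$.
\end{thm}

\begin{rem}
For $d=3$ it suffices that $V_0$ be small in $H^s$ and $f_0$ in $L^2_v(H^{s'})$, for some $s>5/2$ and $s'>5/3$. The last assertion, with $\sigma=0$, $s=4$ and $q=r=2$, gives all the bounds on spatial derivatives in \cite[Theorems 1.1 and 1.2]{LNX}, and the $H^4$ norm of the data may now be large. Velocity derivatives of the data are not assumed, and we do not estimate the higher velocity derivatives considered in \cite{LNX}.
\end{rem}

\begin{rem}
Compared with the barotropic result \cite{LS}, the kinetic exponent drops from $d/2+1$ to $d/2+1/6$, and the low-frequency space grows from $\dot B^{d/2-1}_{2,1}$ to $\dot B^{d/2-1}_{2,\infty}$. No relation among the sizes of $\mu,\lambda,\kappa$ is required beyond \eqref{coef}. Since $p_j(t)\ge\min\{1,t^{5/4}\}$, the particles acquire the regularity of the fluid at every positive time.
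\end{rem}

The kinetic exponent in Theorem \ref{T1} cannot be lowered.

\begin{thm}\label{T2}
Let $d\ge2$ and $\mu=\lambda=\kappa=0$. There are Schwartz functions $f_0^n$ and times $t_n\to0$ such that
\[
\|f_0^n\|_{L^2_v(H^r)}\to0\quad\text{for every }r<\tfrac d2+\tfrac16,\qquad\sup_{x,v}|F_0^n/M-1|\to0,
\]
while the solution with data $(0,f_0^n)$ exists in $C([0,t_n];H^{d+3}\times L^2_v(H^{d+3}))$ and satisfies
\[
\|\nabla u^n(t_n)\|_{L^\infty}\to\infty .
\]
\end{thm}

Next we let the viscosity and heat conductivity vanish. Write $\mathcal H^s=H^s\times L^2_v(H^s)$.

\begin{thm}\label{T3}
Let $d\ge3$ and $d/2+1<s\le N-1$. There are $\eps_1,C>0$, depending only on $d,N,s$, such that the following holds. Let $U_0$ and $\bar U_0$ have norm at most $\eps_1$ in $H^s\times L^2_v(H^{s-5/6})$. Let $U$ be the solution with data $U_0$ and coefficients \eqref{coef}, and let $\bar U$ be the Euler--VFP solution with data $\bar U_0$. Then
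\[
\sup_{t\ge0}\|(U-\bar U)(t)\|_{\mathcal H^{s-2}}\le C\big(\|U_0-\bar U_0\|_{\mathcal H^{s-2}}+\max\{\mu,|\lambda|,\kappa\}\big).
\]
\end{thm}

For $d=3$ and $s=4$, the first-order rate thus holds with two spatial derivatives, against one in \cite[Theorem 1.3]{LNX}. The last theorem concerns large times.

\begin{thm}\label{T4}
In Theorem \ref{T1}, assume also that $[Y]_{\sigma,\infty}^{s,2}<\infty$ for some $-d/2\le\sigma\le d/2-1$ and $d/2+1\le s\le N-1$. Then
\begin{equation}\label{upper}
\||\nabla|^kU(t)\|\le Ct^{-(k-\sigma)/2}\qquad\text{for }t\ge1,\quad\sigma<k\le s .
\end{equation}
If $U_0\in L^1\times L^2_v(L^1)$, one may take $\sigma=-d/2$. If in addition
\begin{equation}\label{mass}
\int\Big(\rho_0,\ a_0,\ \varrho_0u_0+b_0,\ \varrho_0\big(\theta_0+\tfrac12|u_0|^2\big)+\sqrt{d/2}\,\omega_0\Big){\rm d}x\ne0,
\end{equation}
then for all large $t$
\[
ct^{-\frac d4-\frac k2}\le\||\nabla|^kU(t)\|\le Ct^{-\frac d4-\frac k2},\qquad0\le k\le s .
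\]
The constants depend on the data and the exponents, but not on $\mu,\lambda,\kappa$.
\end{thm}

\begin{rem}
For the data of \cite[Theorem 1.4]{LNX}, the rate $t^{-5/4}$ for $k=2,3,4$ improves to $t^{-7/4}$, $t^{-9/4}$ and $t^{-11/4}$. Under \eqref{mass} these rates are exact.
\end{rem}

\subsection{Strategy of the proofs}
At frequency $2^j\gg1$, transport and velocity diffusion damp the distribution in a time of order $2^{-2j/3}$ (hypoellipticity; see \cite{Bou}). Its moments gain a factor $2^{-j/2}$ in $L^2_t$ (velocity averaging \cite{GLPS}). Over this initial layer, the total impulse received by the fluid therefore carries the factor $2^{-j/3}2^{-j/2}=2^{-5j/6}$.

To use this in the quasilinear problem, we obtain both effects from one energy functional that tolerates sources in $H^{-1}_v$. The functional is built by the multiplier method of Jabin, Lin and Tadmor \cite{JLT} and Ars\'enio and Lerner \cite{AL}; see also \cite{Zhu}. We couple it to the symmetrized fluid energy through the weight $p_j$. Time weights are a familiar tool in hypoelliptic estimates \cite{Her}. Here the exponent $5/4$ is chosen so that $\int_0^12^{-j}p_j^{-2}\,{\rm d}t$ is bounded uniformly in $j$.

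At low frequencies we use a compensating function in the manner of \cite{SK,Guo}, with the relaxation modes of \cite{LNX}. We work there with the momentum and total energy as unknowns. Every nonlinear term is then a divergence or is orthogonal to the equilibria, so estimates in $L^2_t$ suffice. The separate treatment of low and high frequencies follows \cite{Da,CD}, and dyadic $L^2_t$ estimates for kinetic equations were used in \cite{DLX}.

These estimates combine into a componentwise inequality $X\le CY+C[X]_*\Gamma X$ for an explicit matrix $\Gamma$, in the spirit of frequency envelopes \cite{Tao}. Global existence, higher regularity and decay all follow from it.

\subsection{Outline of the paper}
Section 2 contains notation and tools. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections 3, 4, 5 and 6, respectively.

\section{Preliminaries}

\subsection{Notation}
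Unless stated otherwise, constants are independent of $j$, $T$ and the coefficients in \eqref{coef}. We write $j_+=\max\{j,0\}$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2_v$. Let $H_\nu$ be the space with norm
\[
|g|_\nu^2=\int\big(|\nabla_vg|^2+(1+|v|^2)|g|^2\big)\,{\rm d}v,
\]
and let $|\cdot|_{-\nu}$ be the dual norm. The corresponding norms in $L^2_x$ and $L^2_{t,x}$ are $\|\cdot\|_{\pm\nu}$ and $\|\cdot\|_{L^2_t(\pm\nu)}$. On fluid components these all mean the ordinary $L^2$ norms. The norm of $L^\infty_x$ or $L^\infty_x(L^2_v)$ is $\|\cdot\|_\infty$, and that of $L^\infty_x(H_\nu)$ is $\|\cdot\|_{\infty,\nu}$.

Splitting $\TT$ into its trace and trace-free parts and using \eqref{coef}, we have pointwise
\begin{equation}\label{visc}
|\Sigma(Z)|\lesssim\mathcal V(Z),\qquad \TT(u):\nabla u-\TT(u'):\nabla u'=\TT(u-u'):\nabla(u+u').
\end{equation}
With $A_0(V)=\operatorname{diag}(\vartheta/\varrho,\ \varrho\mathbb I,\ \varrho/\vartheta)$, all the matrices $A_0A_k$ are symmetric.

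\subsection{Frequency decomposition}
Let $\phi_0$ be a smooth radial nonincreasing function, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. Set $S_j=\phi_0(2^{-j}D_x)$ and $\Delta_j=S_{j+1}-S_j$. The spectrum of $g_j$ lies in the $j$th annulus $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Bernstein's inequalities hold for functions with values in a Hilbert space.

\subsection{Macro-micro decomposition and the relaxation operator}
Let
\[
\PP f=\Big(a+b\cdot v+\omega\frac{|v|^2-d}{\sqrt{2d}}\Big)\sqrt M .
\]
The operator $-\mathcal L$ is the harmonic oscillator with spectrum $\{0,1,2,\dots\}$. The three terms of $\PP f$ are eigenfunctions for $0$, $1$ and $2$. In particular $\mathcal L$ commutes with $\PP$. Moreover,
\begin{equation}\label{Lbasic}
-\langle\mathcal Lg,g\rangle\ge c|g|_\nu^2-C|g|_{L^2_v}^2,\qquad|\mathcal Lg|_{-\nu}\lesssim|g|_\nu,\qquad|\mathcal K(V)g|_{-\nu}\lesssim|V||g|_\nu .
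\end{equation}
For $W=(Z,g)$ put
\[
\mathcal TW=(A_k(0)\partial_kZ,\ v\cdot\nabla g),\qquad\mathcal RW=-\big(\mathcal C(W),\ \mathcal Lg+\mathcal K(Z)\sqrt M\big).
\]
The operator $\mathcal T$ is skew-symmetric. The operator $\mathcal R$ is symmetric on $\R^{d+2}\times L^2_v$, and
\[
\langle\mathcal RU,U\rangle=|b-u|^2+|\sqrt2\omega-\sqrt d\,\theta|^2+|\mathsf A\IP f|_{L^2_v}^2 .
\]
Its kernel $\mathcal N$ is spanned by
\begin{equation}\label{ker}
(1,0,0,0),\quad(0,0,0,\sqrt M),\quad(0,e_i,0,v_i\sqrt M),\quad\big(0,0,1,\tfrac12(|v|^2-d)\sqrt M\big).
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\mathcal N$. Then
\begin{equation}\label{coer}
\langle\mathcal RW,W\rangle\sim\mathcal D(W)^2\sim|W-\Pi W|_\nu^2 .
\end{equation}

\subsection{Analytic tools}

\begin{lem}\label{Lprod}
Let $g$ be a bounded scalar function, and let $h$ be bounded with values in a Hilbert space. Then
\begin{align}
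\|\Delta_j(gh)\|&\lesssim\|g\|_\infty\sum_{|k-j|\le2}\|h_k\|+\|h\|_\infty\|(1-S_{j-2})g\|,\label{prod}\\
\|[\Delta_j,g]\nabla h\|&\lesssim\|\nabla g\|_\infty\sum_{|k-j|\le2}\|h_k\|+\|\nabla h\|_\infty\|(1-S_{j-2})g\|.\label{comm}
\end{align}
If $g$ and $h$ are the sums of their blocks, then also
\begin{equation}\label{bony}
\|\Delta_j(gh)\|\lesssim\sum_{|k-j|\le2}\big(\|S_{k-2}g\|_\infty\|h_k\|+\|S_{k-2}h\|_\infty\|g_k\|\big)+2^{\frac{jd}2}\!\!\sum_{\substack{k\ge j-4\\|k'-k|\le2}}\!\!\|g_k\|\|h_{k'}\|.
\end{equation}
\end{lem}

\begin{proof}
Write $g=S_{j-2}g+(1-S_{j-2})g$. The second part is estimated by H\"older's inequality. For the first part only the blocks $h_k$ with $|k-j|\le2$ contribute. By the mean value theorem, $[\Delta_j,S_{j-2}g]$ has norm $O(2^{-j}\|\nabla g\|_\infty)$ on $L^2$. This gives \eqref{prod} and \eqref{comm}. Estimate \eqref{bony} is Bony's decomposition, with the $L^1\to L^2$ Bernstein inequality applied to the remainder.
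\end{proof}

\begin{lem}\label{Lcomp}
Let $Q$ be smooth near $0$, let $V=\sum V_k$ be small in $L^\infty$, and let $n>d/2$ be an integer. Then
\begin{equation}\label{comp1}
\|(1-S_{j-2})Q(V)\|\lesssim\sum_k2^{-n(j-k)_+}\|V_k\| .
\end{equation}
If $Q(V)=O(|V|^2)$, then
\begin{equation}\label{comp2}
\|\Delta_jQ(V)\|\lesssim\|S_jV\|_\infty\sum_k2^{-n|j-k|}\|V_k\|+2^{jd/2}\sum_{k\ge j}\|V_k\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $V^\flat=S_jV$. The chain rule and the Gagliardo--Nirenberg inequalities give $\|\nabla^nQ(V^\flat)\|\lesssim\|\nabla^nV^\flat\|$. There is an extra factor $\|V^\flat\|_\infty$ on the right if $Q'(0)=0$. Since $Q(V)-Q(V^\flat)=O(|V-V^\flat|)$, Bernstein's inequality yields \eqref{comp1}.

For \eqref{comp2}, expand
\[
Q(V)=Q(V^\flat)+\sum_{k\ge j}Q'(V^\flat)V_k+O(|V-V^\flat|^2).
\]
The first term has just been treated, and the last is estimated in $L^1$. In the sum, the terms with $k\le j+3$ are bounded by $\|V^\flat\|_\infty\|V_k\|$. For $k\ge j+4$, only $(1-S_{k-2})Q'(V^\flat)$ contributes to the $j$th block. Its sup norm is at most
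\[
C2^{-kn}\|\nabla^nQ'(V^\flat)\|_\infty\lesssim2^{(j-k)n}\|V^\flat\|_\infty.\qedhere
\]
\end{proof}

The last lemma is used only in Section 5.

\begin{lem}\label{Lsob}
Let $d\ge3$, $s>d/2+1$, $r=s-2$ and $g\in H^{r+1}$. Then
\begin{gather*}
\|g\|_\infty\lesssim\|\nabla g\|_{H^r},\qquad\|gh\|_{H^r}\lesssim\|\nabla g\|_{H^r}\|h\|_{H^r},\\
\sum_{j>0}4^{jr}\|[\Delta_j,g]\nabla h\|^2\lesssim\|\nabla g\|_{H^{s-1}}^2\|h\|_{H^r}^2 .
\end{gather*}
In the product, either factor may be Hilbert-valued. If $Q$ is smooth and $\|g\|_\infty$ is small, then $\|\nabla Q(g)\|_{H^\tau}\lesssim\|\nabla g\|_{H^\tau}$ for $\tau\ge0$.
\end{lem}

\begin{proof}
As $d\ge3$, the function $S_0g$ and all its derivatives are bounded by $C\|\nabla g\|$. Also $\|g-S_0g\|_{H^{r+1}}\lesssim\|\nabla g\|_{H^r}$, and $r+1>d/2$. The assertions now reduce to the classical product, commutator and composition estimates; see \cite[Chapter 2]{BCD}, in particular Lemma 2.100 there.
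\end{proof}

\section{Global existence, uniformly in $\mu,\lambda,\kappa$}

\subsection{A priori estimates}
We begin with two linear estimates. The first contains the gain of $5/6$ of a derivative. Put $q_j=\min\{1,2^{j/2}p_j\}$.

\begin{lem}\label{Lhigh}
There is $J=J(d)\ge5$ with the following property. Let $j>J$ and $\|V\|_{W^{1,\infty}}\le1/2$, and put $\Lambda(t)=\|V\|_{W^{1,\infty}}+\|\partial_tV\|_\infty$. Suppose that $W=(Z,g)$ has spectrum in the $j$th annulus and solves
\begin{equation}\label{linH}
\left\{\begin{aligned}
&\partial_tZ+A_k(V)\partial_kZ-\varrho^{-1}\dv\Sigma(Z)=\mathcal C(W)+h_1,\\
&\partial_tg+v\cdot\nabla g-\mathcal Lg=\mathcal K(Z)\sqrt M+h_2 .
\end{aligned}\right.
\end{equation}
Then
\[
\mathcal X_j[W]\lesssim\|Z(0)\|+p_j(0)\|g(0)\|+\|w_jq_jh_1\|_{L^2_t}+\|w_jp_jh_2\|_{L^2_t(-\nu)}+\|w_j\Lambda Z\|_{L^2_t}.
\]
Either or both of $w_j$ and $p_j$ may be replaced by $1$.
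\end{lem}

\begin{proof}
\emph{Step 1: the kinetic energy.} Let $\hat g(\xi,\eta)$ be the unitary Fourier transform in $(x,v)$. It turns $v\cdot\nabla$ into $-\xi\cdot\nabla_\eta$. Set
\[
y=\eta\cdot\xi/|\xi|,\qquad\chi(y)=\arctan y+\arctan(2^{-j/3}y).
\]
Both $\chi$ and $\chi'$ are bounded uniformly in $j$. Hence the multiplier $\chi(y)$ is bounded for $\|\cdot\|$ and for $\|\cdot\|_\nu$. Integrating by parts in $\eta$ and using \eqref{Lbasic}, we get
\[
\ddt\iint\chi(y)|\hat g|^2+\iint|\xi|\chi'(y)|\hat g|^2\lesssim\|g\|_\nu^2+\|Z\|^2+\|h_2\|_{-\nu}^2 .
\]
The plain energy estimate is
\[
\ddt\|g\|^2+c\|g\|_\nu^2\lesssim\|g\|^2+\|Z\|^2+\|h_2\|_{-\nu}^2 .
\]
On the $j$th annulus,
\[
y^2+|\xi|\chi'(y)\gtrsim2^{2j/3},\qquad|\xi|\chi'(y)\gtrsim2^j(1+|\eta|^2)^{-1}.
\]
Furthermore $\iint y^2|\hat g|^2\le\|g\|_\nu^2$. Since the range of $\PP$ is a finite-dimensional subspace of $H^1_v$, we also have $\|\PP g\|^2\lesssim\iint(1+|\eta|^2)^{-1}|\hat g|^2$.

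Add a small fixed multiple of the first differential inequality to the second. For large $J$ the term $\|g\|^2$ on the right is absorbed. We obtain $E_1\sim\|g\|^2$ with
\begin{equation}\label{E1}
E_1'+c\big(\|g\|_\nu^2+2^{2j/3}\|g\|^2+2^j\|\PP g\|^2\big)\le C\big(\|Z\|^2+\|h_2\|_{-\nu}^2\big).
\end{equation}

\emph{Step 2: the fluid energy.} Put $\mathfrak e=(\|\PP g\|+\|h_1\|+\Lambda\|Z\|)\|Z\|$, and test the first equation in \eqref{linH} with $A_0(V)Z$. The derivatives of $A_0$ and $A_0A_k$ are $O(\Lambda)$. The diffusion terms contribute
\[
\int\big(\TT(Z_u):\nabla Z_u+\kappa\vartheta^{-1}|\nabla Z_\theta|^2\big)\,{\rm d}x+O\big(\|\nabla V\|_\infty\|\Sigma(Z)\|\|Z\|\big).
\]
The term $\mathcal C(W)$ damps $Z_u$ and $Z_\theta$. By \eqref{visc},
\[
\ddt\int A_0Z\cdot Z\,{\rm d}x+c\big(\|(Z_u,Z_\theta)\|^2+\|\mathcal V(Z)\|^2\big)\le C\mathfrak e .
\]
The equations also give
\[
\|\partial_tZ_\rho+\dv Z_u\|+\|\partial_tZ_u+\nabla Z_\rho\|\lesssim2^j\big(\|(Z_u,Z_\theta,\Sigma(Z))\|+\Lambda\|Z\|\big)+\|\PP g\|+\|h_1\|,
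\]
and therefore
\[
\ddt4^{-j}\!\int Z_u\cdot\nabla Z_\rho\,{\rm d}x+c\|Z_\rho\|^2\le C\|(Z_u,Z_\theta,\Sigma(Z))\|^2+C\mathfrak e .
\]
A suitable combination $E_2\sim\|Z\|^2$ of the two functionals satisfies
\begin{equation}\label{E2}
E_2'+c\big(\|Z\|^2+\|\mathcal V(Z)\|^2\big)\le C\mathfrak e .
\end{equation}

\emph{Step 3: coupling.} Let $w,p,q$ denote $w_j,p_j,q_j$ evaluated at $\delta t$. For fixed $\delta\in(0,1)$ they are comparable to $w_j,p_j,q_j$, and
\[
0\le w'/w\le N\delta,\qquad0\le p'/p\le\tfrac54\delta2^{2j/3}.
\]
Set $E_3=w^2(E_2+\beta p^2E_1)$. Choose $\beta$ so small that \eqref{E2} absorbs the term $\|Z\|^2$ coming from \eqref{E1}. Then choose $\delta$ so small that the derivatives of the weights are absorbed. This gives
\[
E_3'+cD_3\le Cw^2\big(\mathfrak e+p^2\|h_2\|_{-\nu}^2\big),
\]
where $c,C$ depend only on $d$, and
\[
D_3=w^2\big(\|Z\|^2+\|\mathcal V(Z)\|^2+p^2\|g\|_\nu^2+2^jp^2\|\PP g\|^2\big).
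\]
Since $q^{-2}\le1+2^{-j}p^{-2}$, Young's inequality yields
\[
E_3'+\tfrac c2D_3\le C2^{-j}p^{-2}w^2\|Z\|^2+Cw^2\big(q^2\|h_1\|^2+p^2\|h_2\|_{-\nu}^2+\Lambda^2\|Z\|^2\big).
\]
Finally,
\[
2^{-j}p^{-2}\le2^{-j}+2^{-j}(2^{-2j/3}+\delta t)^{-5/2},\qquad\int_0^\infty2^{-j}(2^{-2j/3}+\delta t)^{-5/2}\,{\rm d}t=\frac2{3\delta}.
\]
The contribution of $2^{-j}$ is absorbed by $D_3$ if $J$ is large. Gronwall's inequality handles the other contribution, uniformly in $j$. The same proof applies when $w$ or $p$ equals $1$.
\end{proof}

From now on $J$ is fixed, and constants may depend on it.

\begin{lem}\label{Llow}
Let $j\le J$. Suppose that $W=(Z,g)$ has spectrum in the $j$th annulus and solves
\begin{equation}\label{linL}
\partial_tW+\mathcal TW+\mathcal RW=\big(\dv(\Sigma(Z)+G),\,0\big)+H,\qquad H\perp\mathcal N .
\end{equation}
Then
\[
\mathcal X_j[W]\lesssim\|W(0)\|+\|w_jG\|_{L^2_t}+\|w_jH\|_{L^2_t(-\nu)}.
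\]
The weights may again be replaced by $1$.
\end{lem}

\begin{proof}
Take the Fourier transform in $x$ and keep the same letters. Write $Z=(\rho,u,\theta)$, and let $a,b,\omega$ be the moments of $g$. Here $\mathcal V^2$ and $\mathcal D^2$ denote the corresponding Hermitian forms at the frequency $\xi$, $|\xi|\le2^{J+1}$. By \eqref{coer} and the orthogonality of $H$,
\begin{equation}\label{lowE}
\partial_t|W|^2+c(\mathcal D^2+\mathcal V^2)\lesssim|\xi||G||W|+|H|_{-\nu}^2 .
\end{equation}
Put $\mathfrak r=\mathcal D+\mathcal V+|G|+|H|_{-\nu}$ and $\Psi=\IP(\xi\cdot v\,\PP g)$. The coefficient $a$ does not contribute to $\Psi$. The contributions of $b$ and $\omega$ have opposite parity in $v$, and each vanishes only when its coefficient does, because $d\ge2$. Hence $|\Psi|_{L^2_v}\gtrsim|\xi||(b,\omega)|$.

We have $|\partial_t\PP g|\lesssim|\xi||W|+\mathfrak r$. Testing the kinetic equation with $i\Psi$ therefore shows that $I_1=\operatorname{Re}\langle i\Psi,\IP g\rangle$ satisfies
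\[
\partial_tI_1+c|\xi|^2|(b,\omega)|^2\lesssim|\xi||W|\mathfrak r .
\]
Up to errors $O(\mathfrak r)$, the equations give
\[
\partial_ta=-i\xi\cdot b,\quad\partial_tb=-i\xi(a+\sqrt{2/d}\,\omega),\quad\partial_t\rho=-i\xi\cdot u,\quad\partial_tu=-i\xi(\rho+\theta).
\]
Also $|(u,\theta)|\lesssim|(b,\omega)|+\mathcal D$. Thus $I_2=\operatorname{Re}(ia\,\xi\cdot\bar b+i\rho\,\xi\cdot\bar u)$ satisfies
\[
\partial_tI_2+\tfrac12|\xi|^2|(a,\rho)|^2\lesssim|\xi|^2|(b,\omega)|^2+|\xi||W|\mathfrak r+\mathfrak r^2 .
\]
For a small fixed $\beta$, the functional $I=I_1+\beta I_2$ obeys
\[
|I|\lesssim|W|^2,\qquad\partial_tI+c|\xi|^2|W|^2\lesssim\mathfrak r^2.
\]
Adding a small multiple of this to \eqref{lowE}, we obtain $E_4\sim|W|^2$ with
\[
\partial_tE_4+c\big(|\xi|^2|W|^2+\mathcal D^2+\mathcal V^2\big)\lesssim|G|^2+|H|_{-\nu}^2 .
\]
Multiply by $w_j(\delta t)^2$, whose logarithmic derivative is at most $2N\delta4^j$. Take $\delta$ small and integrate in $t$ and $\xi$. As $p_j\sim1$ for $j\le J$, the lemma follows.
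\end{proof}

We now turn to the nonlinear system.

\begin{prop}\label{Pap}
There are $\eps_*,C_0,C_1>0$, depending only on $d$ and $N$, such that the following holds. Let $U$ be a strong solution on $[0,T]$ with $\eps:=[X]_*\le\eps_*$. Then
\begin{align}
X_j&\le C_1(Y_j+B_j),& B_j&=\eps\sum_k2^{-N|j-k|}X_k+2^{jd/2}\sum_{k\ge j}2^{|k|}X_k^2,&&j\le J,\label{Xlow}\\
X_j&\le C_1(Y_j+\eps B_j'),& B_j'&=\sum_k2^{-N(j-k)_+}X_k,&&j>J.\label{Xhigh}
\end{align}
Moreover, \eqref{main} and its variant with $p_j=1$ hold on $[0,T]$.
\end{prop}

\begin{proof}
Write $\Sigma=\Sigma(V)$. The definition of $[X]_*$, Bernstein's inequality and $p_k\ge2^{-5k_+/6}$ give
\begin{gather}
\sum_{k\le j}2^{kd/2}\big(\|U_k\|_{L^\infty_t}+\|\Sigma_k\|_{L^2_t}+\|\IP f_k\|_{L^2_t(\nu)}\big)\lesssim\eps\ell_j\qquad(j\in\mathbb Z),\label{s1}\\
\|\nabla V\|_{L^\infty_tL^\infty_x}+\|\nabla\Sigma\|_{L^2_tL^\infty_x}\lesssim\eps,\qquad2^{|k|}X_k\le\eps2^{-kd/2}.\label{s2}
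\end{gather}
In particular $\|U\|_\infty\lesssim\eps$. Using \eqref{sys} to bound $\partial_tV$, we find
\begin{equation}\label{s3}
\Lambda(t)+\|\nabla\Sigma(t)\|_\infty+\|f(t)\|_{\infty,\nu}\le C\eps+\gamma(t),\qquad\|\gamma\|_{L^2(0,T)}\lesssim\eps .
\end{equation}
We shall use $w_j\le4^{N(j-k)_+}w_k$ and $\ell_j\le2^{(j-k)_+}\ell_k$, and we apply Lemma \ref{Lcomp} with $n=3N+1$.

\emph{Step 1: $j\le J$.} Set $m=\varrho u$, $e=\varrho(\theta+|u|^2/2)$, $Z=(\rho,m,e)$ and $W=(Z,f)$. By \eqref{model}, $W$ solves \eqref{linL} with
\begin{equation}\label{GH}
\begin{gathered}
G=\Sigma(V-Z)+\big(0,\ \tfrac12\varrho|u|^2\mathbb I-\varrho u\otimes u,\ \TT(u)u-eu-\theta m\big),\\
H=\big(0,\ -\langle h,v\sqrt M\rangle,\ -\tfrac12\langle h,(|v|^2-d)\sqrt M\rangle,\ h\big),\qquad h=\mathcal K(V-Z)\sqrt M+\mathcal K(V)f .
\end{gathered}
\end{equation}
Indeed, the two moments of $h$ appearing in $H$ are
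\[
\langle h,v\sqrt M\rangle=u-m+au,\qquad\tfrac12\langle h,(|v|^2-d)\sqrt M\rangle=d(\theta-e)+u\cdot b+da\theta.
\]
Since $\langle h,\sqrt M\rangle=0$, the source $H$ is orthogonal to the vectors \eqref{ker}.

A derivative costs at most a constant at these frequencies. So it suffices to estimate $V\otimes\Sigma$, $V\otimes f$, and polynomials $Q(V)=O(|V|^2)$, one of which is $V-Z$. By \eqref{comp2} and \eqref{s1},
\[
\|w_j\Delta_jQ(V)\|_{L^2_t\cap L^\infty_t}\lesssim\eps\ell_j\sum_k2^{-n|j-k|}4^{N(j-k)_+}\ell_k^{-1}X_k+2^{jd/2}\sum_{k\ge j}\ell_k^{-1}X_k^2\lesssim B_j .
\]
Next we apply \eqref{bony} to $V\otimes\PP f$, $V\otimes\IP f$ and $V\otimes\Sigma$.

In the paraproducts for $V\otimes\PP f$, the low-frequency factor is $O(\eps\ell_j)$ in $L^\infty_{t,x}$. The other factor, multiplied by $w_j$, is $O(\ell_j^{-1}X_k)$ in $L^2_t$. In the paraproducts for the other two products, we put $V$ in $L^\infty$ in time and the second factor in $L^2$ in time, and use \eqref{s1}. Altogether the paraproducts contribute $O(\eps\sum_{|k-j|\le2}X_k)$.

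Each remainder term is $O(2^{jd/2}2^{|k'|}X_kX_{k'})$. The remainders therefore sum to at most $C2^{jd/2}\sum_{k\ge j-6}2^{|k|}X_k^2$. By \eqref{s2}, the terms with $k<j$ are $O(\eps X_k)$. Hence
\begin{equation}\label{GHbound}
\|w_jG_j\|_{L^2_t}+\|w_jH_j\|_{L^2_t(-\nu)}+\mathcal X_j[U_j-W_j]\lesssim B_j .
\end{equation}
Lemma \ref{Llow}, applied to $W_j$, now gives \eqref{Xlow}.

\emph{Step 2: $j>J$.} The block $U_j$ solves \eqref{linH} with
\[
h_1=-[\Delta_j,A_k(V)]\partial_kV+[\Delta_j,\varrho^{-1}]\dv\Sigma+\Delta_j\mathcal Q(U),\qquad h_2=\Delta_j(\mathcal K(V)f).
\]
Let $\Theta(t)=\sum_k2^{-n(j-k)_+}\|V_k(t)\|$. The norms of $w_j\Theta$ in $L^2(0,T)$ and in $L^\infty(0,T)$ are $O(B_j')$.

For the viscous heating, use \eqref{visc} with $u'=S_{j-5}u$. The spectrum of $\TT(u'):\nabla u'$ lies in $|\xi|\le2^{j-4}$. Therefore
\[
\|\Delta_i(\TT(u):\nabla u)\|\lesssim\eps\sum_{k\ge j-5}\|\Sigma_k\|\qquad\text{for }|i-j|\le2 .
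\]
Together with \eqref{Qform} and Lemmas \ref{Lprod} and \ref{Lcomp}, this gives at each time
\begin{align*}
\|h_1\|&\lesssim(\eps+\|\nabla\Sigma\|_\infty)\Theta+\eps\sum_{k\ge j-5}\|\Sigma_k\|+\eps\sum_{|k-j|\le2}\|\PP f_k\|,\\
\|h_2\|_{-\nu}&\lesssim\|\Delta_j(V\otimes f)\|_\nu\lesssim\|f\|_{\infty,\nu}\Theta+\eps\sum_{|k-j|\le2}\|f_k\|_\nu .
\end{align*}
For $|k-j|\le2$ we have $p_j\sim p_k$ and $q_j\lesssim2^{k/2}p_k$. Also $p_j,q_j\le1$. Using \eqref{s3}, we conclude that
\[
\|w_jq_jh_1\|_{L^2_t}+\|w_jp_jh_2\|_{L^2_t(-\nu)}+\|w_j\Lambda V_j\|_{L^2_t}\lesssim\eps B_j' .
\]
Lemma \ref{Lhigh} gives \eqref{Xhigh}.

\emph{Step 3: summation.} Define
\[
\Gamma_{jk}=2^{-N(j-k)}\quad(k\le j),\qquad\Gamma_{jk}=(\ell_j/\ell_k)^{d/2}\quad(k>j).
\]
By \eqref{s2}, the inequalities \eqref{Xlow} and \eqref{Xhigh} imply, componentwise,
\begin{equation}\label{matrix}
X\le C_1Y+2C_1\eps\,\Gamma X .
\end{equation}
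Let $\pi_j=2^{j\sigma}$ for $j\le0$ and $\pi_j=2^{js}$ for $j>0$, with $\sigma,s$ as in \eqref{main}. Then $\pi_j\Gamma_{jk}/\pi_k\le2^{-|j-k|/4}$, because $\sigma,s\le N-1$, $\sigma+d/2\ge1/4$ and $s\ge1$. So $\Gamma$ is bounded for each norm in \eqref{main}, by an absolute constant $C_2\ge3$.

Choose $\eps_*$ with $2C_1C_2\eps_*\le1/2$, and iterate \eqref{matrix}. The remainder $(2C_1\eps\Gamma)^iX$ tends to zero in $[\,\cdot\,]_*$. Hence
\[
X\le C_1\sum_{i\ge0}(2C_1\eps\Gamma)^iY,
\]
which proves \eqref{main} with $C_0=2C_1$.

Finally, let $X'$ and $Y'$ be the sequences defined with $p_j=1$. We have $X_j\le X_j'\le2^{5j_+/6}X_j$. Step 1 and the pointwise bounds of Step 2, with the unweighted form of Lemma \ref{Lhigh}, give \eqref{matrix} for $X'$ and $Y'$. The number $\eps$ is the same, and we take $C_1$ large enough for both cases. Since $[X']_{d/2-1,\infty}^{d/2+1/6,1}<\infty$, the iteration applies again.
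\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We need local existence only for smooth data.

\begin{lem}\label{Lloc}
Let $n=d+3$, and assume either $\mu,\kappa>0$ or $\mu=\lambda=\kappa=0$. There is $\delta_1=\delta_1(d)>0$ such that, if $U_0\in\mathcal H^n$ and $\|V_0\|_\infty\le\delta_1$, then \eqref{sys} has a solution $U\in C([0,T];\mathcal H^n)$ with $f\in L^2(0,T;H^n(H_\nu))$. The time $T>0$ depends only on the coefficients and on an upper bound for $\|U_0\|_{\mathcal H^n}$.
\end{lem}

\begin{proof}
We use the classical iteration of \cite[Chapter 2]{Ma} and \cite{MN}, with one more linear equation. In this proof constants may depend on the coefficients. Let $\bar V(0)=V_0$, $\|\bar V\|_{L^\infty H^n}\le B$ and $\|\partial_t\bar V\|_{L^\infty H^{n-2}}\le B'$, where $B\ge\|U_0\|_{\mathcal H^n}$. In the viscous case assume also $\|(\bar u,\bar\theta)\|_{L^2H^{n+1}}\le B$.

For small $T$ we have $\|\bar V\|_\infty\le2\delta_1$, so $C-\mathcal L-\mathcal K(\bar V)$ is coercive on $H_\nu$. Lions' theorem, used as in \cite{De}, solves the kinetic equation with $\bar V$ in place of $V$. By Leibniz' rule,
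\[
\ddt\|f\|_{L^2_v(H^n)}^2+c\|f\|_{H^n(H_\nu)}^2\le C(B)\big(1+\|f\|_{L^2_v(H^n)}^2+\|f\|_{H^{n-1}(H_\nu)}^2\big).
\]
The last term is removed by interpolation and the estimate of order zero, in which it is absent. Thus $f$ is bounded by $C(B)$ in the stated spaces.

In the inviscid case, define $V$ by $\partial_tV+A_k(\bar V)\partial_kV=(\mathcal C+\mathcal Q)(\bar V,f)$. The right side is bounded in $L^\infty H^n$.

In the viscous case, solve $\partial_t\rho+\bar u\cdot\nabla\rho=-\bar\varrho\dv\bar u$, whose right side is bounded in $L^2H^n$. For $(u,\theta)$, solve the parabolic system with operator $\partial_t-\bar\varrho^{-1}\dv\Sigma$ and all other terms evaluated at $(\bar V,f)$. Those terms are bounded in $L^\infty H^{n-1}$.

In both cases the linear estimates bound $V$, in the norms in which $\bar V$ is bounded by $B$, by
\[
e^{C(B,B')\sqrt T}\big(C\|V_0\|_{H^n}+C(B)\sqrt T\big).
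\]
The equations then bound $\partial_tV$ in terms of $B$. Choosing $B$, $B'$ and $T$ in this order, we see that $\bar V\mapsto V$ preserves the assumptions.

The $L^2$ estimates for differences show that this map has Lipschitz constant $O(\sqrt T)$ in $L^\infty L^2$. In the viscous case the $L^2H^1$ norm of $(u,\theta)$ is included in the metric. The fixed point solves the above linear problems with its own coefficients, and so it is continuous in $\mathcal H^n$.
\end{proof}

\emph{Existence.} Take the data $U_0^i=\sum_{|j|\le i}U_{0,j}$ and the coefficients $(\max\{\mu,1/i\},\lambda,\max\{\kappa,1/i\})$. Then $Y_j^i\le Y_j$. Let $U^i$ be a maximal solution given by Lemma \ref{Lloc}.

The function $T\mapsto[X^i]_*$ is finite and continuous. Indeed, the high-frequency tail is uniformly small because $n>d/2+2$, and the $X_j^i$ with $j\le0$ are equicontinuous because $U^i\in C_tL^2$. For small $\eps_0$, Proposition \ref{Pap} and a continuity argument give $[X^i]_*\le C_0[Y]_*\le\eps_*/2$ and $\|V^i\|_\infty\le\min\{\delta_1,1/2\}$. Estimate \eqref{main} with $\sigma=0$, $s=n+1$ and $q=r=2$ bounds $U^i$ in $\mathcal H^n$. Hence $U^i$ is global.

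By \eqref{s1}--\eqref{s3}, $V^i$ is bounded in $L^\infty_tW^{1,\infty}_x$ and $\partial_tV^i$ is bounded in $L^2_{\rm loc}L^\infty_x$. A subsequence of $V^i$ therefore converges locally uniformly. Since $\|\nabla(1-S_j)V^i\|\lesssim2^{-jd/2}$ for $j>0$, the gradients converge strongly in $L^2_{\rm loc}$. The functions $f^i$ converge weakly in $L^2_{\rm loc}(\R_+\times\R^d;H_\nu)$, and the gradients of the viscous fluxes converge weakly in $L^2_{\rm loc}$.

The system is linear in the weakly convergent quantities, so the limit solves \eqref{sys}. It is the sum of its blocks by \eqref{s1}. Lower semicontinuity gives $[X]_*\le C_0[Y]_*$. Proposition \ref{Pap}, applied to the limit, gives \eqref{main} and its variant.

\emph{Uniqueness.} Let $\bar U$ be another strong solution with the same data, and let $\wt U=U-\bar U$. By \eqref{visc}, on a bounded time interval,
\begin{gather*}
\big|\partial_t\wt V+A_k(V)\partial_k\wt V-\varrho^{-1}\dv\Sigma(\wt V)\big|\le C\big((1+|\nabla\Sigma(\bar V)|)|\wt V|+|\wt f|_{L^2_v}+|\Sigma(\wt V)|\big),\\
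\partial_t\wt f+v\cdot\nabla\wt f-\mathcal L\wt f=\mathcal K(V)\wt f+\mathcal K(\wt V)(\sqrt M+\bar f).
\end{gather*}
Let $\varphi=e^{-(1+|x|^2)^{1/2}}$, so that $|\nabla\varphi|\le\varphi$. Test with $\varphi A_0(V)\wt V$ and $\varphi\wt f$; the second test is justified by mollification in $x$. The dissipation absorbs $\Sigma(\wt V)$, the term $\mathcal K(V)\wt f$, and the factor $|v|$ in $v\cdot\nabla\varphi$. Thus $\wt E=\int\varphi(A_0\wt V\cdot\wt V+|\wt f|_{L^2_v}^2)\,{\rm d}x$ satisfies
\[
\wt E'\le C\big(1+\|\nabla\Sigma(V)\|_\infty+\|\nabla\Sigma(\bar V)\|_\infty+\|\bar f\|_{\infty,\nu}^2\big)\wt E .
\]
The coefficient is locally integrable in time, so $\wt U=0$.

\emph{Positivity.} The function $g=\sqrt M+f$ solves $\partial_tg+v\cdot\nabla g=(\mathcal L+\mathcal K(V))g$. Let $g_-=\max\{-g,0\}$ and test with $-\varphi g_-$, again after mollification in $x$. By \eqref{Lbasic},
\[
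\ddt\iint\varphi g_-^2\le C\iint\varphi g_-^2.
\]
Hence $F_0\ge0$ implies $F\ge0$. This completes the proof of Theorem \ref{T1}. \qed

\section{Sharpness of the kinetic regularity}

This section proves Theorem \ref{T2}. The data solve a dual transport problem and deliver their momentum to the fluid during the initial layer.

\subsection{The initial data}
Fix a real divergence-free Schwartz field $\zeta_0$ with $\|\zeta_0\|=1$ and spectrum in $1\le|\xi|\le2$. Let $\delta\in(0,1)$ be a constant chosen below, and let $R\to\infty$. Set
\begin{gather*}
\zeta(x)=R^{d/2}\zeta_0(Rx),\qquad T=\delta R^{-2/3},\qquad\alpha=R^{-\frac d2-\frac16}\log R,\qquad\beta=(T/R)^{1/2}=\delta^{1/2}R^{-5/6},\\
\psi(t,x,v)=\sqrt M\int_0^{T-t}v\cdot\zeta(x+sv)\,{\rm d}s .
\end{gather*}
Then $(\partial_t+v\cdot\nabla)\psi=-v\cdot\zeta\sqrt M$ and $\psi(T)=0$. With $\tau=T-t$ and $\Phi(y)=(e^{iy}-1)/(iy)$, the Fourier transform in $x$ is
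\[
\hat\psi=\sqrt M\,(v\cdot\hat\zeta(\xi))\,\tau\Phi(\tau\xi\cdot v).
\]
Both $\Phi$ and $\Phi'$ belong to $L^2(\R)$. Because $\hat\zeta(\xi)\perp\xi$,
\[
|\hat\psi|_{L^2_v}^2=|\hat\zeta|^2\tau^2\int_\R|\Phi(\tau|\xi|y)|^2\frac{e^{-y^2/2}}{\sqrt{2\pi}}\,{\rm d}y .
\]
A derivative in $v$ costs at most a factor $C(1+R\tau)$. Thus, once $RT\ge1$,
\begin{equation}\label{psi}
\|\psi(0)\|\sim\beta,\qquad\|\psi\|_{L^2_t(\nu)}\lesssim T^{1/2}RT\beta=\delta^{3/2}\beta,
\end{equation}
with constants independent of $\delta$.

Take $V_0=0$ and $f_0=\alpha\psi(0)/\|\psi(0)\|$. Then $\|f_0\|_{L^2_v(H^r)}\lesssim R^r\alpha\to0$ for $r<d/2+1/6$. The integrals of $|\zeta_0|$ along lines are uniformly bounded. Therefore
\[
|F_0/M-1|=|f_0|/\sqrt M\lesssim\alpha\beta^{-1}R^{d/2-1}=\delta^{-1/2}R^{-1/3}\log R\to0 .
\]

\subsection{Proof of Theorem \ref{T2}}
Let $n=d+3$ and $\|g\|_{(R)}^2=\sum_{k\le n}R^{-2k}\|\nabla^kg\|^2$. Define $\|g\|_{(R),\nu}$ in the same way from $\|\cdot\|_\nu$. By scaling,
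\[
\|g\|_\infty+R^{-1}\|\nabla g\|_\infty\lesssim R^{d/2}\|g\|_{(R)},\qquad\|gh\|_{(R)}\lesssim R^{d/2}\|g\|_{(R)}\|h\|_{(R)} .
\]
Consider the solution of Lemma \ref{Lloc} for $t\le T$, as long as
\[
\|V\|_{(R)}\le R^{1/12}T\alpha,\qquad\|f\|_{(R)}\le R^{1/12}\alpha.
\]
Then $R^{d/2}\|U\|_{(R)}=o(1)$, and $T\|\nabla V\|_\infty\lesssim R^{-5/12}\log R=o(1)$. Use \eqref{Lbasic} for $f$. For $V$, use the symmetrizer $A_0$ and Moser's commutator estimate $\|[\nabla^i,A_k(V)]\partial_kV\|\lesssim\|\nabla V\|_\infty\|\nabla^iV\|$. We get
\[
\ddt\|f\|_{(R)}^2+c\|f\|_{(R),\nu}^2\lesssim\|f\|_{(R)}^2+\|V\|_{(R)}^2,\qquad\|V(t)\|_{(R)}\lesssim\int_0^t\|f\|_{(R)}\,{\rm d}t' .
\]
Consequently
\begin{equation}\label{short}
\sup_t\|f\|_{(R)}+\|f\|_{L^2_t(\nu)}\lesssim\alpha,\qquad\sup_t\|V\|_{(R)}\lesssim T\alpha,
\end{equation}
with constants independent of $\delta$. For large $R$ this improves the assumed bounds. So the solution exists, and satisfies \eqref{short}, on all of $[0,T]$.

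Test the kinetic equation with $\psi$:
\[
\int_0^T\!\!\int b\cdot\zeta\,{\rm d}x{\rm d}t=\alpha\|\psi(0)\|+\int_0^T\!\!\int\big\langle\mathcal Lf+\mathcal K(V)(\sqrt M+f),\psi\big\rangle\,{\rm d}x{\rm d}t\ge(c-C\delta^{3/2})\alpha\beta .
\]
The last inequality follows from \eqref{Lbasic}, \eqref{psi} and \eqref{short}. Fix $\delta$ so that $C\delta^{3/2}\le c/2$.

Now test the momentum equation with $\zeta$. The pressure drops out, and
\[
\int u(T)\cdot\zeta\,{\rm d}x=\int_0^T\!\!\int\big(b\cdot\zeta+\varrho u\otimes u:\nabla\zeta-(1+a)u\cdot\zeta\big)\,{\rm d}x{\rm d}t-\int(\rho u)(T)\cdot\zeta\,{\rm d}x .
\]
By \eqref{short}, the terms other than $b\cdot\zeta$ are bounded by
\[
C\big(T^3\alpha^2R^{\frac d2+1}+T^2\alpha+T^2\alpha^2R^{\frac d2}\big)\lesssim\alpha R^{-7/6}\log R=o(\alpha\beta).
\]
Hence $\int u(T)\cdot\zeta\,{\rm d}x\gtrsim R^{-d/2-1}\log R$. On the other hand $\int\zeta\,{\rm d}x=0$, so
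\[
\Big|\int u(T)\cdot\zeta\,{\rm d}x\Big|\le\|\nabla u(T)\|_\infty\int|x||\zeta|\,{\rm d}x=CR^{-\frac d2-1}\|\nabla u(T)\|_\infty .
\]
It follows that $\|\nabla u(T)\|_\infty\gtrsim\log R$, which proves the theorem. \qed

\section{The vanishing viscosity and heat conductivity limit}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $r=s-2$, $\eta=\max\{\mu,|\lambda|,\kappa\}$, $\wt U=U-\bar U$, and
\begin{gather*}
\Xi=\sup_{t\ge0}\|\wt U\|_{\mathcal H^r}+\|\IP\wt f\|_{L^2(\R_+;H^r(H_\nu))},\\
\gamma(t)=\|\nabla(V,\bar V)\|_{H^{s-1}}+\|\nabla\bar f\|_{H^r(H_\nu)} .
\end{gather*}
Apply \eqref{main} with $\sigma=0$ and both summation indices equal to $2$. Since $r+1<s-5/6$, we find that $\Xi<\infty$ and
\[
\sup_t\|(V,\bar V)\|_{H^s}+\|\gamma\|_{L^2(\R_+)}\lesssim\eps_1,\qquad\|\Sigma(V)\|_{L^2(\R_+;H^{r+1})}\lesssim\eta\eps_1 .
\]
We use Lemmas \ref{Lhigh} and \ref{Llow} without weights and with zero coefficients, treating all viscous terms as sources. By Lemma \ref{Lsob}, the terms
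\[
\Sigma(V),\qquad\TT(u)u,\qquad\varrho^{-1}\dv\Sigma(V),\qquad\varrho^{-1}\TT(u):\nabla u
\]
are $O(\eta)$ in $L^2(\R_+;H^r)$. For smooth $Q(V)=O(|V|^2)$, the same lemma gives
\begin{equation}\label{diff}
\begin{aligned}
\|Q(V)-Q(\bar V)\|_{H^r}+\|(A_k(V)-A_k(\bar V))\partial_kV\|_{H^r}&\lesssim\gamma\,\Xi,\\
\|Q_1(V)(a,b,\omega)-Q_1(\bar V)(\bar a,\bar b,\bar\omega)\|_{H^r}&\lesssim\gamma\,\Xi,\\
\|V\otimes f-\bar V\otimes\bar f\|_{H^r(H_\nu)}&\lesssim\gamma\,\Xi+\eps_1\|\IP\wt f\|_{H^r(H_\nu)} .
\end{aligned}
\end{equation}
For the last line, write the difference as $V\otimes\PP\wt f+V\otimes\IP\wt f+\wt V\otimes\bar f$. Each right side in \eqref{diff} is $O(\eps_1\Xi)$ in $L^2(\R_+)$.

For $j\le J$, let $\wt W$ be the difference of the conservative unknowns. It satisfies $\|\wt W-\wt U\|\lesssim\eps_1\|\wt V\|$. By \eqref{GH}, it solves the inviscid form of \eqref{linL}, with $H-\bar H$ in place of $H$ and
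\[
\Sigma(V)+(0,0,\TT(u)u)+Q(V)-Q(\bar V)
\]
in place of $G$, for a polynomial $Q(V)=O(|V|^2)$. All these sources have been estimated above.

For $j>J$, the block $\wt U_j$ solves the inviscid form of \eqref{linH}, with coefficients $A_k(\bar V)$ and
\begin{align*}
h_1&=-[\Delta_j,A_k(\bar V)]\partial_k\wt V+\Delta_j\big(\varrho^{-1}\dv\Sigma(V)-(A_k(V)-A_k(\bar V))\partial_kV+\mathcal Q(U)-\bar{\mathcal Q}(\bar U)\big),\\
h_2&=\Delta_j\big(\mathcal K(V)f-\mathcal K(\bar V)\bar f\big).
\end{align*}
Here $\bar{\mathcal Q}$ is $\mathcal Q$ without the viscous heating. The function $\Lambda$ associated with $\bar V$ is $O(\gamma)$. By Lemma \ref{Lsob}, the commutators and the terms $\Lambda\wt V_j$, weighted by $2^{jr}$ and summed in $\ell^2$, are $O(\gamma\,\Xi)$.

Square the estimates of the two lemmas, multiply by $4^{rj_+}$ and sum over $j$. This gives
\[
\Xi\lesssim\|\wt U(0)\|_{\mathcal H^r}+\eta+\eps_1\Xi .
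\]
The last term is absorbed when $\eps_1$ is small.
\end{proof}

\section{Time decay of the solution and its spatial derivatives}

This section proves Theorem \ref{T4}. Constants may now depend on the data.

\subsection{Upper bounds}
We claim that
\begin{equation}\label{neg}
[X]_{\sigma,\infty}^{s,2}\le C .
\end{equation}
For $\sigma\ge-3/4$ this is \eqref{main}. Let $-d/2\le\sigma<-3/4$. Estimate \eqref{main} with the index $-3/4$ controls the high frequencies and gives $\sum_k2^{|k|}X_k^2\le C$. Insert this into \eqref{Xlow} for $j\le J$, and use $X_j\le\eps$ for $j>J$. We obtain
\[
X_j\le C2^{-j\sigma}+C_1\eps\sum_k2^{-N|j-k|}X_k\qquad(j\in\mathbb Z).
\]
The kernel here is dominated by $\Gamma$, and $\sum_k2^{-N|j-k|}2^{-k\sigma}\le3\cdot2^{-j\sigma}$. Iterating as in Step 3 of Proposition \ref{Pap} gives $X_j\le2C2^{-j\sigma}$. This proves \eqref{neg}.

For $t\ge1$ we have $p_j(t)=1$, so $\|U_j(t)\|\lesssim(1+\ell_j^2t)^{-N}X_j$. Since $0<k-\sigma<2N$ and $k\le s$,
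\[
\||\nabla|^kU(t)\|\lesssim\sum_{j\le0}2^{j(k-\sigma)}(1+4^jt)^{-N}+(1+t)^{-N}\lesssim t^{-(k-\sigma)/2}.
\]
This is \eqref{upper}. If $U_0\in L^1\times L^2_v(L^1)$, Bernstein's inequality gives $Y_j\lesssim2^{jd/2}$, so $\sigma=-d/2$ is allowed.

\subsection{Lower bounds}
Assume that $U_0\in L^1\times L^2_v(L^1)$ and that \eqref{mass} holds. Let $W=(Z,f)$ be the conservative unknown from Proposition \ref{Pap}. Applying $\Pi$ to \eqref{linL} removes $\mathcal RW$ and $H$:
\[
\partial_t\Pi W_j+\Pi\mathcal T\Pi W_j=-\Pi\mathcal T(1-\Pi)W_j+\Pi\big(\dv(\Sigma(Z_j)+G_j),0\big).
\]
For $j\le0$, \eqref{neg} with $\sigma=-d/2$ gives $B_j\lesssim2^{jd/2}$. By \eqref{coer}, \eqref{GHbound} and Lemma \ref{Llow},
\[
\big\|\big((1-\Pi)W_j,\ \Sigma(Z_j),\ G_j\big)\big\|_{L^2_t}\lesssim2^{jd/2}.
\]
The operator $\Pi\mathcal T\Pi$ is skew-symmetric. Therefore
\[
\|\Pi W_j(t)\|\ge\|\Pi W_j(0)\|-C2^j\sqrt t\,2^{jd/2}.
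\]
The Fourier transform of $\Pi W(0)$ is continuous. By \eqref{ker} and \eqref{mass} it does not vanish at $\xi=0$. Hence $\|\Pi W_j(0)\|\ge c2^{jd/2}$ for all sufficiently negative $j$.

For large $t$, choose $j$ with $c/(4C)<2^j\sqrt t\le c/(2C)$. Then $\|W_j(t)\|\ge\frac c22^{jd/2}$. By \eqref{upper},
\[
\|W_j(t)-U_j(t)\|\lesssim2^{jd/2}\|V(t)\|^2\lesssim2^{jd/2}t^{-d/2}.
\]
For large $t$ and $0\le k\le s$ we conclude that
\[
\||\nabla|^kU(t)\|\gtrsim2^{jk}\|U_j(t)\|\gtrsim t^{-\frac d4-\frac k2}.
\]
This completes the proof of Theorem \ref{T4}. \qed

\begin{thebibliography}{99}

\bibitem{AL} D. Ars\'enio, N. Lerner, An energy method for averaging lemmas, arXiv:2006.16058.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Bou} F. Bouchut, Hypoelliptic regularity in kinetic equations, J. Math. Pures Appl. 81 (2002), 1135--1159.

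\bibitem{Bo} L. Boudin, B. Boutin, B. Fornet, T. Goudon, P. Lafitte, F. Lagouti\`ere, B. Merlet, Fluid-particles flows: a thin spray model with energy exchanges, ESAIM Proc. 28 (2009), 195--210.

\bibitem{CDM} J. A. Carrillo, R. Duan, A. Moussa, Global classical solutions close to equilibrium to the Vlasov--Fokker--Planck--Euler system, Kinet. Relat. Models 4 (2011), 227--258.

\bibitem{CD} T. Crin-Barat, R. Danchin, Partially dissipative hyperbolic systems in the critical regularity setting: the multi-dimensional case, arXiv:2105.08333.

\bibitem{Da} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, Invent. Math. 141 (2000), 579--614.

\bibitem{DH} D. Dechicha, T. Hmidi, Weak and strong solutions to Vlasov--Fokker--Planck--Navier--Stokes systems with general equilibria, arXiv:2612.15252.

\bibitem{De} P. Degond, Global existence of smooth solutions for the Vlasov--Fokker--Planck equation in 1 and 2 space dimensions, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 519--542.

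\bibitem{DL} R. Duan, S. Liu, Cauchy problem on the Vlasov--Fokker--Planck equation coupled with the compressible Euler equations through the friction force, Kinet. Relat. Models 6 (2013), 687--700.

\bibitem{DLX} R. Duan, S. Liu, J. Xu, Global well-posedness in spatially critical Besov space for the Boltzmann equation, Arch. Ration. Mech. Anal. 220 (2016), 711--745.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{Guo} Y. Guo, The Boltzmann equation in the whole space, Indiana Univ. Math. J. 53 (2004), 1081--1094.

\bibitem{Her} F. H\'erau, Short and long time behavior of the Fokker--Planck equation in a confining potential and applications, J. Funct. Anal. 244 (2007), 95--118.

\bibitem{JLT} P.-E. Jabin, H.-Y. Lin, E. Tadmor, Commutator method for averaging lemmas, arXiv:2003.05047.

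\bibitem{LNWang} F. Li, J. Ni, D. Wang, Global well-posedness and inviscid limit of the compressible Navier--Stokes--Vlasov--Fokker--Planck system with density-dependent friction force, arXiv:2603.07411.

\bibitem{LNWu} F. Li, J. Ni, M. Wu, preprint (2025), as described in \cite[Section 1.1.2]{LNX}.

\bibitem{LNX} F. Li, J. Ni, Z. Xin, Enhanced stability and asymptotic limits to the non-isentropic compressible fluid-particle interaction model with thermal effects, arXiv:2607.17115.

\bibitem{LS} H.-L. Li, L.-Y. Shou, Global existence and vanishing viscosity limit of the compressible Navier--Stokes--Vlasov--Fokker--Planck system in critical spaces, arXiv:2609.17362.

\bibitem{LWW} H.-L. Li, D. Wang, T. Wang, Large-time behavior and stability of planar rarefaction waves for the three-dimensional full fluid-particle system, arXiv:2611.38570.

\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

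\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.

\bibitem{MW} Y. Mu, D. Wang, Global well-posedness and optimal large-time behavior of strong solutions to the non-isentropic particle-fluid flows, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 110.

\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985), 249--275.

\bibitem{Tao} T. Tao, Global regularity of wave maps II. Small energy in two dimensions, Comm. Math. Phys. 224 (2001), 443--544.

\bibitem{Zhu} Y. Zhu, Averaging lemmas and hypoellipticity, arXiv:2312.03398.

\end{thebibliography}

\end{document}
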